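\documentclass[11pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\usepackage[left=25mm,right=25mm,top=38mm,bottom=34mm]{geometry}

\newcommand{\spa}{\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\frA}{\mathfrak{A}}
\newcommand{\frX}{\mathfrak{X}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\iso}{\xrightarrow{\sim}}
\DeclareMathOperator{\Spf}{Spf}

\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\numberwithin{equation}{subsection}

\begin{document}

\title{Slopes and differential operators over abelian varieties}
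\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of D'Addezio's theorem that the slopes of an $F$-isocrystal do not vary along an abelian variety over a perfect field. The proof combines Taylor's formula with Serre's vanishing theorem. It uses neither monodromy groups nor semistable sheaves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this note is to prove the following theorem of D'Addezio \cite[Thm.~1.1]{DAd23} by elementary means.

\begin{theo}[Theorem \ref{main:t}]\label{i-main:t}
For every $s\geq 1$, all $F^s$-isocrystals over an abelian variety defined over a perfect field of characteristic $p>0$ have constant slopes\footnote{That is, the fibres at any two geometric points have the same slopes, counted with multiplicity.}.
\end{theo}

Over finite fields, Theorem \ref{i-main:t} is due to Tsuzuki \cite[Thm.~3.7]{Tsu21}, who used $L$-functions and the purity theorem of de Jong--Oort. We know of two proofs of the general case. D'Addezio shows that the Tannaka group of the category of convergent isocrystals is commutative. This comes from a K\"unneth formula, which rests on the direct image and base change theorem of \cite{LP21}. He then passes from commutativity to slopes using Frobenius descent, monodromy groups over $\mathbb{Q}_p^{\mathrm{ur}}$, and the semicontinuity of Newton polygons. He also reports an unpublished proof of the commutativity by P\'al, through complex flat connections, when the Witt ring embeds into $\mathbb{C}$.

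The second proof is due to Baudin--Patakfalvi--Zhang \cite[Thm.~C]{BPZ26}. It covers all smooth projective varieties with $\mu_{\max}(\Omega^1)\leq 0$, a generality that we do not reach. They obtain a lattice with numerically flat reduction from the results of Esnault--Shiho on semistable lattices and their Chern classes \cite{ES18} and from Langer's work \cite{Lan11}. They then trivialise this lattice on the perfection of the $S$-universal cover.

\spa

Our proof needs none of these results. As in \cite{ES18} and \cite{BPZ26}, we use the cotangent bundle to control lattices modulo $p$. However, we do not look for one good lattice. We take an increasing union of lattices, possibly unbounded, and apply the following finiteness statement, which does not involve Frobenius.

\begin{prop}[Proposition \ref{finite:p}]\label{i-finite:p}
Let $\frA$ be the $p$-adic completion of a projective abelian scheme over the Witt ring of an algebraically closed field, and let $\calM$ be an isocrystal over its special fibre $A$, viewed as a sheaf on $\frA$. If an increasing union of lattices $\calN\subseteq\calM$ is stable under all differential operators of $\frA$, then $\calN/p\calN$ is a vector bundle over $A$.
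\end{prop}

The reason is that the sheaf $\calD$ of differential operators of $\frA$ is filtered with free graded pieces. Hence, for a lattice $\calE$, a single twist makes the whole of $\calD\calE$ globally generated. Its sections lie in a finite-dimensional vector space, so finitely many of them suffice modulo $p$.

\spa

To deduce Theorem \ref{i-main:t}, we rescale Frobenius so that the largest generic slope is $0$. The Frobenius iterates of a suitable lattice then increase, and their union $\calN$ is $\calD$-stable by Taylor's formula (\S\ref{lattices:s}). The fibre of the vector bundle $\calN/p\calN$ at a point is non-zero exactly when the largest slope at that point is $0$ (\S\ref{slope:s}). Thus the largest slope is constant, and exterior powers give the other slopes.

\spa

The auxiliary steps adapt known ideas. Lemma \ref{ascending:l} is a weak form of Katz's isogeny theorem \cite[Thm.~2.6.1]{Kat79}, proved by his method, and the use of exterior powers also follows \cite{Kat79}. Lemma \ref{taylor:l} is an instance of Berthelot's principle that Frobenius raises the level of a $\calD$-module \cite[\S2.2]{Ber00}, which goes back to Dwork. The sheaf $\calN/p\calN$ of the previous paragraph is an $F$-module given by a generating morphism, as in Lyubeznik's \cite{Lyu97}. Propagating Serre's theorems along the order filtration is familiar from work on $\calD$-affinity, for example \cite{Huy97}. To our knowledge, Proposition \ref{i-finite:p} and its application to slopes are new.

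\section*{Notation}

Except in Theorem \ref{main:t}, the field $k$ is algebraically closed of characteristic $p>0$. We put $W=W(k)$ and $K=W[1/p]$, we fix $s\geq 1$, and we put $q=p^s$. Let $\frX$ be a smooth $p$-adic formal scheme over $W$ whose special fibre $X$ is a connected variety, with absolute Frobenius $F$. A \textit{chart} is a non-empty affine open $\Spf R\subseteq\frX$ with \'etale coordinates $t_1,\dots,t_d$. On a chart, $\phi:R\to R$ denotes the lift of $F^s$ with $\phi(t_i)=t_i^q$. It is flat. We write $M,E,N,\dots$ for the modules of sections of sheaves $\calM,\calE,\calN,\dots$ over a chart.

\spa

Crystals of finite presentation over $X/W$ are the same as coherent $\calO_\frX$-modules with an integrable, topologically quasi-nilpotent connection \cite[Thm.~6.6]{BO78}. An \textit{isocrystal} $\calM$ is obtained from such a crystal by inverting $p$. On a chart, $M$ is a finite projective $R[1/p]$-module. A \textit{lattice} of $\calM$ is a coherent $\calO_\frX$-submodule $\calE\subseteq\calM$ which is stable under the connection and satisfies $\calE[1/p]=\calM$. Lattices exist by definition. Any two are commensurable, so all of them are crystals. We do not require them to be locally free.

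An \textit{$F^s$-isocrystal}\footnote{One obtains the same category from convergent isocrystals, by \cite[Thm.~0.7.2]{Ogu90} and \cite[Thm.~2.4.2]{Ber96}. The two categories are identified in \cite{DAd23} as well.} is an isocrystal $\calM$ with an isomorphism $\Phi:(F^s)^*\calM\iso\calM$. On a chart, we view $\Phi$ as a $\phi$-semilinear endomorphism of $M$. For a lattice $\calE$ and $n\geq0$, we define the lattice
$$\calE_n:=\Phi^n\big((F^{sn})^*\calE\big)\subseteq\calM.$$
On a chart, $E_n$ is the $R$-span of $\Phi^n(E)$. The dual $\calE^\vee=\mathcal{H}om(\calE,\calO_\frX)$ is a lattice of the dual $F^s$-isocrystal $\calM^\vee$, and $(\calE^\vee)_n=(\calE_n)^\vee$ because $\phi$ is flat.

\spa

Let $x$ be a point of a chart with values in an algebraically closed extension $\kappa$ of $k$. Let $\tau_x:R\to W(\kappa)$ be the lift of $x$ which sends each $t_i$ to a Teichm\"uller representative. It intertwines $\phi$ with the $q$-Frobenius of $W(\kappa)$. The \textit{fibre} of $(\calM,\Phi)$ at $x$ is $M_x=M\otimes_RW(\kappa)$ with the induced semilinear bijection $\Phi_x$. By the Dieudonn\'e--Manin theorem (see \cite[\S1.3]{Kat79}), there are integers $b>0$ and $a_1,\dots,a_r$ and a basis $v_1,\dots,v_r$ of $M_x$ such that
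$$\Phi_x^b(v_i)=p^{a_i}v_i.$$
We call it a \textit{Dieudonn\'e--Manin basis}. The \textit{slopes} at $x$ are the numbers $a_i/b$; the usual division by $s$ plays no role here. The \textit{generic slopes} are the slopes at a geometric generic point $\eta$ of $X$.

\spa

We write $\calD=\bigcup_j\calD_j$ for Grothendieck's sheaf of differential operators of $\frX/W$, filtered by the order \cite[\S\S16.8, 16.11]{EGAIV}. On a chart, $\calD_j$ is the free left $\calO_\frX$-module on the operators $\partial^{[I]}=\partial^I/I!$ with $|I|\leq j$. The left and right $\calO_\frX$-module structures agree on
$$\calD_j/\calD_{j-1}\simeq(\mathrm{Sym}^j\,\Omega^1_{\frX/W})^\vee,$$
and $\calD/p\calD$ is the sheaf $\calD_X$ of differential operators of $X/k$. Since $p$ is invertible on an isocrystal, the connection makes it a $\calD$-module. A lattice is stable under the $\partial^I$, but in general not under the $\partial^{[I]}$.

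\section{Frobenius iterates of a lattice}\label{lattices:s}

Here we use a Frobenius structure to build a $\calD$-stable increasing union of lattices. Let $(\calM,\Phi)$ be an $F^s$-isocrystal over $X$.

\begin{lemm}\label{ascending:l}
If all generic slopes of $(\calM,\Phi)$ are $\leq0$, then $\calM$ has a lattice $\calE$ with $\calE\subseteq\calE_1$.
\end{lemm}

\begin{proof}
Take any lattice $\calL$ of $\calM$ and work on a chart. The slopes of $M_\eta^\vee$ are $\geq0$, so a Dieudonn\'e--Manin basis shows that the iterates of its Frobenius are uniformly bounded. Hence there is an integer $c$ such that
$$\tau_\eta\big(\langle\Phi^n(g),l\rangle\big)\in p^{-c}W(\kappa)\qquad\text{for all }n\geq0,\ g\in L^\vee,\ l\in L.$$
The map $R/pR\to\kappa$ is injective, so an element of $R[1/p]$ with integral image under $\tau_\eta$ lies in $R$. It follows that $(L^\vee)_n\subseteq p^{-c}L^\vee$ for all $n$.

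Finitely many charts cover $\frX$, so one $c$ works everywhere. By noetherianity, $\calG:=\sum_{n\geq0}(\calL^\vee)_n$ is a lattice of $\calM^\vee$. It satisfies $\calG_1\subseteq\calG$, and we take $\calE:=\calG^\vee$.
\end{proof}

If $\calE\subseteq\calE_1$, then $\calE_n\subseteq\calE_{n+1}$ for all $n$, and we put $\calE_\infty:=\bigcup_n\calE_n$.

\begin{lemm}\label{taylor:l}
If $\calE$ is a lattice with $\calE\subseteq\calE_1$, then $\calE_\infty$ is stable under $\calD$.
\end{lemm}

\begin{proof}
It suffices to show that $\calD_j\calE_n\subseteq\calE_n$ for $j<q^n$. Work on a chart, take $e\in E$, and let $h_1,\dots,h_d$ be indeterminates. Since $\Phi^n$ is horizontal, the chain rule gives the following identity of Taylor series in $M[[h]]$:
$$\sum_J\partial^{[J]}(\Phi^n(e))\,h^J=\sum_I\Phi^n(\partial^Ie)\,\frac{u^I}{I!},\qquad\text{where }u_i=(t_i+h_i)^{q^n}-t_i^{q^n}.$$
We have $u_i=h_i^{q^n}+pw_i$ with $w_i\in h_iR[h_i]$. In degrees $<q^n$ we may therefore replace $u^I/I!$ by $(p^{|I|}/I!)\,w^I$. Now $p^{|I|}/I!\in\Z_p$ and $\Phi^n(\partial^Ie)\in E_n$, so $\partial^{[J]}(\Phi^n(e))\in E_n$ whenever $|J|<q^n$. The elements $\Phi^n(e)$ span $E_n$, and the Leibniz rule finishes the proof.
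\end{proof}

\section{The largest slope}\label{slope:s}

The next statement reads the largest slope off the fibres of $\calE_\infty/p\calE_\infty$. The variety $X$ is still arbitrary. In \S\ref{abelian:s} we check the hypothesis for abelian varieties.

\begin{prop}\label{slope:p}
Let $(\calM,\Phi)$ be a non-zero $F^s$-isocrystal over $X$, let $\calE$ be a lattice with $\calE\subseteq\calE_1$, and put $\calN=\calE_\infty$. Suppose that $\calN/p\calN$ is a vector bundle. If the largest slope is $0$ at one geometric point of $X$, then it is $0$ at all of them.
\end{prop}

\begin{proof}
Let $x$ be a geometric point of a chart, with values in $\kappa$, and put $N_x=N\otimes_RW(\kappa)$. Since $N$ has no $p$-torsion and $N/pN$ is flat over $R/pR$, we have
$$\mathrm{Tor}_1^R(N,\kappa)=\mathrm{Tor}_1^{R/pR}(N/pN,\kappa)=0.$$
Tensoring $N$ with $0\to W(\kappa)\xrightarrow{p}W(\kappa)\to\kappa\to0$ shows that $N_x$ has no $p$-torsion. It therefore embeds into $N_x[1/p]=M_x$. Let $\Lambda\subseteq M_x$ be the $W(\kappa)$-lattice spanned by the image of $E$. Then
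$$\Lambda\subseteq\Phi_x(\Lambda)\qquad\text{and}\qquad N_x=\bigcup_n\Phi_x^n(\Lambda).$$

The inclusion shows that all slopes at $x$ are $\leq0$. If they are all negative, then $\Phi_x^{-n}(v)\to0$ for every $v\in M_x$, so $N_x=M_x$. If one of them is $0$, then some power $\Phi_x^b$ fixes a vector $v\neq0$. Dividing by a power of $p$, we may assume $v\notin\Lambda$. Then $v\notin\Phi_x^{bn}(\Lambda)$ for all $n$, so $N_x\neq M_x$.

Hence the largest slope at $x$ is $0$ if and only if $N_x\neq N_x[1/p]$, that is, if and only if $N_x/pN_x\neq0$. But $N_x/pN_x$ is the fibre at $x$ of the vector bundle $\calN/p\calN$, and $X$ is connected.
\end{proof}

\section{Differential operators over abelian varieties}\label{abelian:s}

It remains to prove the finiteness statement and to assemble the proof of the theorem. We start with a classical fact, whose proof we recall.

\begin{lemm}[{cf.~\cite[Prop.~2.16]{BO78}}]\label{free:l}
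A $\calD_X$-module $\calP$ which is coherent over $\calO_X$ is a vector bundle.
\end{lemm}

\begin{proof}
Let $e_1,\dots,e_m$ be a minimal system of generators of the stalk $\calP_x$ at a closed point $x$, with maximal ideal $\frm$. Suppose that $\sum f_ie_i=0$ is a non-trivial relation, and let $\nu$ be the least order of vanishing of the $f_i$ at $x$. Choose $I$ with $|I|=\nu$ such that some $\partial^{[I]}(f_i)$ is a unit. Applying $\partial^{[I]}$ to the relation gives $\sum\partial^{[I]}(f_i)e_i\in\frm\calP_x$, which contradicts minimality.
\end{proof}

Now let $\frX=\frA$ be the $p$-adic completion of a projective abelian scheme over $W$, with special fibre $A$ and ample line bundle $\calO(1)$. The sheaf $\Omega^1_{\frA/W}$ is free. We also have Serre's theorems on $\frA$ \cite[\S\S5.1--5.2]{EGAIII}: if $\calE$ is coherent, then $H^0(\frA,\calE)$ is a finite $W$-module, and for $m\gg0$ the twist $\calE(m)$ is globally generated and has vanishing $H^1$.

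\begin{prop}\label{finite:p}
Let $\calM$ be an isocrystal over $A$ and let $\calN\subseteq\calM$ be the union of an increasing sequence of lattices. If $\calN$ is stable under $\calD$, then $\calN/p\calN$ is a vector bundle over $A$.
\end{prop}

\begin{proof}
We use the following remark twice, where $B$ is either $W$ or the ring of a chart.
\begin{itemize}
\item[$(*)$] If $H$ is a $B$-module without $p$-torsion, then elements of $H$ whose classes in $H/pH$ are linearly independent over $B/pB$ are linearly independent over $B$.
\end{itemize}
Indeed, a non-trivial relation can be divided by the largest power of $p$ dividing all its coefficients.

\spa

For a lattice $\calE\subseteq\calN$, let $\calP(\calE)$ be the image of $\calD\calE$ in the quasi-coherent $\calO_A$-module $\calN/p\calN$. We first show that $\calP(\calE)$ is coherent. Choose $m$ such that $\calE(m)$ is globally generated and has vanishing $H^1$. The class of sheaves having both of these properties is closed under extensions. Since $\Omega^1_{\frA/W}$ is free, so is every $\calD_j/\calD_{j-1}$. Hence the left $\calO_\frA$-module $\calD_j\otimes_{\calO_\frA}\calE$ is an iterated extension of copies of $\calE$, and $(\calD_j\otimes_{\calO_\frA}\calE)(m)$ is globally generated for every $j$. Taking images in $\calM(m)$ and the union over $j$, we find that $(\calD\calE)(m)$ is generated by
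$$H:=H^0\big(\frA,(\calD\calE)(m)\big)\subseteq H^0\big(\frA,\calM(m)\big)=H^0\big(\frA,\calE(m)\big)[1/p].$$
The right-hand side has finite dimension over $K$, so $H/pH$ has finite dimension over $k$ by $(*)$. The sheaf $\calP(\calE)(m)$ is the image of $(H/pH)\otimes_k\calO_A\to(\calN/p\calN)(m)$, so it is coherent.

\spa

By Lemma \ref{free:l}, the $\calD_A$-module $\calP(\calE)$ is a vector bundle. Its rank is at most the rank of $\calM$, by $(*)$ applied to $N$ on a chart. Choose $\calE$ so that this rank is maximal. If $\calE'$ is a lattice with $\calE\subseteq\calE'\subseteq\calN$, then $\calP(\calE')/\calP(\calE)$ is a vector bundle by Lemma \ref{free:l}, and it has rank $0$, so it vanishes. These lattices $\calE'$ exhaust $\calN$, whence $\calN/p\calN=\calP(\calE)$.
\end{proof}

\begin{theo}\label{main:t}
Let $k$ be any perfect field of characteristic $p>0$, let $A$ be an abelian variety over $k$, and let $(\calM,\Phi)$ be an $F^s$-isocrystal over $A$. Then the multiset of slopes of $(\calM,\Phi)$ is the same at all geometric points of $A$.
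\end{theo}

\begin{proof}
Slopes are compatible with pullback. We may therefore assume that $k$ is algebraically closed, and we may replace $A$ by any abelian variety which surjects onto it. By \cite[Thm.~10.1]{Mil86}, $A$ is a quotient of the Jacobian of a smooth projective connected curve. Such a curve lifts to a smooth projective curve over $W$ \cite[Exp.~III, Cor.~7.4]{SGA1}, and the relative Jacobian of the lift is a projective abelian scheme \cite[\S9.4, Prop.~4]{BLR90}. So we may assume that $A$ is the special fibre of a formal scheme $\frA$ as above.

\spa

The sum of the $i$ largest slopes of $\calM$ at a point is the largest slope of $\bigwedge^i\calM$ at that point. It is thus enough to prove that the largest slope of every non-zero $(\calM,\Phi)$ is constant. Let $a/b$, with $b>0$, be the largest generic slope. Replacing $\Phi$ by $p^{-a}\Phi^b$ and $s$ by $sb$ changes each slope $\lambda$, at each point, into $b\lambda-a$. So we may assume that the largest generic slope is $0$.

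Lemma \ref{ascending:l} now gives a lattice $\calE$ with $\calE\subseteq\calE_1$. The union $\calE_\infty$ is $\calD$-stable by Lemma \ref{taylor:l}, so $\calE_\infty/p\calE_\infty$ is a vector bundle by Proposition \ref{finite:p}. By Proposition \ref{slope:p}, the largest slope is $0$ at every geometric point of $A$.
\end{proof}

\end{document}
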